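\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bN}{\bar N}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
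\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Minimax estimation of McKean--Vlasov interactions from snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the interaction potential of $N$ weakly interacting diffusions on the $d$-dimensional torus from their positions at a single time. If the potential has smoothness $s$ and range $\ep$, and acts in an unknown background of sufficiently high smoothness $r$, the squared $L^2$ risk from one snapshot has exact order
\[
\ep^{2sd/(2s+d)}+\min\{1,N\ep^{2r+d}\}^2 .
\]
In the classical mean-field scaling, $M$ independent snapshots give the exact order $M^{-2s/(2s+d)}$, uniformly in $N$. The model is fully nonparametric. We assume no convexity, no uniqueness of the stationary state and no lower bound on a Fourier transform. Both the upper and the lower bounds concern the particle system itself.

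\bigskip
{\it Key words}: McKean--Vlasov SDEs, minimax bounds, moderate interaction, nonparametric estimation, snapshot data.

\bigskip
{\it AMS 2020 subject classifications.} 62G20, 62M05, 60K35, 60H10.
\end{abstract}

\section{Introduction}\label{sec1}

Large systems of weakly interacting diffusions are a standard description of collective behaviour in physics, biology and the social sciences. Their limit is the nonlinear diffusion of McKean \cite{McK}; see \cite{Szn} for the classical theory. The object of scientific interest is usually the interaction potential. In many experiments individuals cannot be tracked, and the potential has to be inferred from a \emph{snapshot}, that is, from the unlabelled positions of the particles at one time.

Belomestny, Pilipauskait\.e and Podolskij \cite{BPP} studied this problem on the real line for strictly convex potentials of a semiparametric form. They inverted the stationary McKean--Vlasov equation by deconvolution and obtained logarithmic rates, with a lower bound for i.i.d.\ samples from the invariant density. Amorino et al.\ \cite{ABPPZ} obtained polynomial rates, again in dimension one, for interaction functions with Gaussian tails. They need an integrability condition on the ratio of the Fourier transforms of the interaction function and the invariant density. Density-dependent drifts are treated in \cite{BM}, and a procedure based on steady states is proposed in \cite{HMZ}. Other works use richer data: trajectories \cite{BPZ,DMH}, noisy solutions of the limiting PDE started from a suitably rough density \cite{CN,NPR}, or closely spaced snapshots under a coercivity condition \cite{WL}. As noted in \cite{NPR}, the stationary equation may carry no information at all. On the torus, without confinement, the uniform density solves it for every potential.

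In this paper we determine how accurately a general potential can be recovered from snapshots, in any dimension. We treat two situations. In the first, a single snapshot is observed. The potential is the sum of a smooth long-range part and a part $\ep^{-d}W(\cdot/\ep)$ of range $\ep$, as in the moderate interaction of Oelschl\"ager \cite{Oel}. There is also a confining potential, and all three functions are unknown. If $W$ has smoothness $s$ and the other two have sufficiently high smoothness $r$, the minimax squared risk for $W$ has order
\begin{equation}\label{rate1}
\ep^{2sd/(2s+d)}+\min\{1,N\ep^{2r+d}\}^2
\end{equation}
for all $N$ and $\ep$ with $N\ep^d\ge8$. Thus one snapshot suffices if and only if $\ep=o(N^{-1/(2r+d)})$, and the rate is polynomial in $N$ for $\ep=N^{-\gamma}$ beyond this threshold. The second situation is the classical scaling $\ep=1$, with $M$ independent snapshots. Here the minimax risk has order
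\begin{equation}\label{rate2}
M^{-2s/(2s+d)},
\end{equation}
whatever the number of particles. In both cases the effective sample size is the number of observed regions whose diameter is the interaction range. The interaction may be arbitrarily strong, so phase transitions are allowed. The observation time need only be polynomial in the number of particles.

The information comes from the fluctuations of the empirical measure. That pair correlations determine a pair potential is a classical principle of statistical mechanics \cite{Hen}. The difficulty is to separate the fluctuations from a much larger mean density, which is unknown and, at low temperature, random. We do this with the residuals of the stationary equation. Their periodogram, suitably corrected, estimates the Fourier coefficients of the potential, and errors in the fitted mean field bias it only quadratically.

Several ingredients are borrowed. Weighting by the inverse conditional density goes back to Stoyan and Grabarnik \cite{SG}, and our correction is an analogue of the debiasing of precision matrices in \cite{JvdG}. When each particle has comparatively few neighbours we use Besag's pseudo-likelihood \cite{Bes}; see \cite{BCC} for nonparametric estimation in Gibbs point processes at fixed density. Our analysis uses the moment argument of Chatterjee \cite{Cha} and the conditioning device of Dagan et al.\ \cite{DDDK}, both developed for Ising models. Relative Fisher information as a substitute for mixing appears in \cite{BCESZ}, and learning from metastable samples in \cite{JLMV}. The lower bound for the second term in \eqref{rate1} uses the Hubbard--Stratonovich transformation. To our knowledge, \eqref{rate1} and \eqref{rate2} are new.

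Section~\ref{sec2} describes the model and Section~\ref{sec3} the estimators. Upper bounds are stated in Section~\ref{sec4} and lower bounds in Section~\ref{sec5}. Section~\ref{sec6} lists what remains open, and Section~\ref{sec7} contains the proofs.

\section{The particle system model and its Gibbs measure}\label{sec2}

Let $\T^d=\R^d/\Z^d$, identified with $[-1/2,1/2)^d$. We consider
\begin{equation}\label{sde}
dX^i_t=dB^i_t-\frac12\nabla V(X^i_t)\,dt-\frac1{2N}\sum_{j=1}^N\nabla\vp(X^i_t-X^j_t)\,dt,\qquad 1\le i\le N,
\end{equation}
where the $B^i$ are independent Brownian motions on $\T^d$ and
\[
\vp(x)=U(x)+\ep^{-d}W(x/\ep),\qquad \ep=1/L,\quad L\in\mathbb N.
\]
We observe the positions at time $T$ in $M$ independent copies of \eqref{sde}.

Fix $s>d/2+2$, an integer $r\ge s$ and $R\ge1$. Sobolev norms on $\T^d$ are defined with the Fourier weights $\ang k=(1+|k|^2)^{1/2}$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ depending only on $d,s,r,R$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The two observation schemes are as follows.

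\begin{itemize}
\item[(I)] \emph{One snapshot}: $M=1$ and $L\ge2$. The set $\cW$ consists of the even functions $w$ on $\R^d$ that vanish outside $\{|y|\le1/4\}$ and whose periodisation satisfies $\|w\|_{H^s}\le R$.
\item[(II)] \emph{Mean-field scaling}: $L=1$, $U=0$ and $M\ge1$. The set $\cW$ consists of the even functions $w$ on $\T^d$ with $\int w=0$ and $\|w\|_{H^s}\le R$.
\end{itemize}
The norm $\|w\|_{L^2}$ is taken over $[-1/2,1/2)^d$. We put
\[
n=N\ep^d,\qquad \nu=M\ep^{-d},\qquad \bN=MN=n\nu,\qquad K=\nu^{1/(2s+d)},
\]
and we set $\rho=N\ep^{2r+d}$ in scheme (I) and $\rho=0$ in scheme (II). Throughout, $n\ge8$ and $T\ge\bN^{10}$. The unknown quantities satisfy the following assumption.

\begin{itemize}
\item[(A)] We have $W\in\cW$, $U$ is even, and $\|U\|_{H^r},\|V\|_{H^r}\le R$. In scheme (I), $W$ is \emph{stable}:
\[
\sum_{i,j=1}^mW(y_i-y_j)\ge0\qquad\text{for all }m\ge1\text{ and }y_1,\dots,y_m\in\R^d.
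\]
Either the initial positions are i.i.d.\ with a density bounded by $R$, or the system is stationary.
\end{itemize}

Stability is the usual condition that prevents collapse \cite{Rue}. It holds if $W$ is the sum of a nonnegative and a positive definite function. Since $R$ is arbitrary, (A) includes potentials for which the McKean--Vlasov equation has several stationary solutions \cite{CGPS}.

The $M$ copies form a reversible diffusion on $(\T^d)^{\bN}$ with invariant density $p\propto e^{-H}$, where $H$ is the sum over the copies of
\[
\sum_iV(x_i)+\frac1N\sum_{i<j}\vp(x_i-x_j).
\]
We do not assume that the law of the data is close to $p$. The next result takes the place of convergence to equilibrium and propagation of chaos.

\begin{prop}\label{prop:time}
Under {\rm(A)} there is a positive $C^1$ probability density $q$, at total variation distance $O(1/\bN)$ from the law of the data, such that
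\[
q\le e^{O(\bN)},\qquad I(q|p):=\int|\nabla\log(q/p)|^2q\lesssim\bN^{-8}.
\]
\end{prop}
\begin{proof} See Section~\ref{sec7}. \end{proof}

\section{Statistical problem and the estimation method}\label{sec3}

Our aim is to find the order of the minimax risk
\[
\mathcal R=\inf_{\widehat W}\sup\E\big[\|\widehat W-W\|_{L^2}^2\big],
\]
where the supremum is over all $W,U,V$ and initial laws satisfying (A).

We work with the rescaled positions $y_i=X^i_T/\ep$. Each copy then lives on its own torus $\R^d/L\Z^d$, which we cut into unit cubes called \emph{cells}. There are $\nu$ cells in total, and each is identified with $[0,1]^d$ by translation. Let $N_c$ be the number of particles in the cell $c$, and let $c_i$ be the cell of particle $i$. Let $\sB_m(c)$ be the union of the cells of the same copy at lattice $\ell^\infty$-distance at most $m$ from $c$.

A cell $c$ is \emph{regular} if $\sB_{r+2}(c)$ contains at most $\Lambda n$ particles. Here $\Lambda$ is a large constant depending only on $d,s,r,R$. We write $\cO$ for the set of particles in regular cells, and $\cC$ for the set of regular cells with $N_c\ge n/4$.

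On each torus let $\mu=n^{-1}\sum_j\delta_{y_j}$, with the sum over the particles of that copy. A pair $\te=(w,v)$ generates the fields
\[
F^\te=v(\ep\,\cdot)+w\star\mu,\qquad F_i^\te=F^\te-n^{-1}w(\cdot-y_i).
\]
The parameter set is $\Theta=\cW\times\{v:\|v\|_{H^r}\le2R\}$. All minimisations below are of continuous functions over compact sets, and we take measurable minimisers.

\medskip\noindent
\textbf{Pseudo-likelihood.} Let $\widehat W_1$ be the first component of a minimiser over $\Theta$ of the convex contrast
\begin{equation}\label{pl}
\ell(\te)=\sum_{i\in\cO}\Big(F^\te_i(y_i)+\log\int_{c_i}e^{-F_i^\te}\Big).
\end{equation}
Our bound for this estimator includes the cost of fitting the mean field, which grows with $N$. For large $n$ we therefore use a second method.

\medskip\noindent
\textbf{Corrected periodogram.} We first choose test functions $f_k$, $k\in\Z^d$, on $[0,1]^d$. In scheme (II), let $f_k(y)=e^{2\pi\ii k\cdot y}$ for $k\ne0$, and $f_0=0$. In scheme (I), fix a smooth $\chi_0\ge0$ with $\{\chi_0>0\}=(1/8,7/8)^d$. With $\mathbf e$ the first unit vector, set
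\[
f_k=\sD^r\big(\chi_0e^{2\pi\ii k\cdot}\big),\qquad \sD g=g\big(\cdot+\mathbf e/(16r)\big)-g.
\]
In both schemes $\int f_k=0$ and $\|f_k\|_\infty\lesssim1$. For even $w$ define the real numbers
\[
\tau_k(w)=\iint f_k(y)\overline{f_k(z)}\,w(y-z)\,dy\,dz.
\]
The procedure has four steps, in which $c$ ranges over $\cC$ and $|k|\le K$.

\begin{itemize}
\item[(i)] \emph{Estimate the log-density in each cell.} Let $\Pi_c$ be the empirical probability measure of the particles in $c$. Let $\|\cdot\|_*$ be the norm dual to that of $H^{s-2}(c)$. Choose $\widehat\pi_c$ to minimise $\|\Pi_c-\pi\|_*$ over the densities $\pi$ on $c$ with $\pi\ge1/\Lambda'$ and $\|\pi\|_{H^s(c)}\le\Lambda'$. Here $\Lambda'$ is another large constant depending only on $d,s,r,R$. Put
\[
l_{c,k}=\sqrt n\Big(\int_cf_k\log\widehat\pi_c+\int_c\frac{f_k}{\widehat\pi_c}\,d\Pi_c\Big),\qquad
\widehat d_{c,k}=\frac n{N_c}\int_c\frac{|f_k|^2}{\widehat\pi_c^2}\,d\Pi_c.
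\]
\item[(ii)] \emph{Fit the stationary equation.} Set $\Psi_{c,k}(\te)=\sqrt n\int_cf_kF^\te$. Let $\widetilde\te=(\widetilde w,\widetilde v)$ minimise
\[
\sum_{c,k}\Big(|l_{c,k}+\Psi_{c,k}(\te)|^2-2\tau_k(w)\Big)
\]
over $\cW\times\{0\}$ in scheme (I), and over $\Theta$ in scheme (II).
\item[(iii)] \emph{Correct the fit by the periodogram of the residuals:}
\[
a_k=2\tau_k(\widetilde w)-\frac1{|\cC|}\sum_c\Big(|l_{c,k}+\Psi_{c,k}(\widetilde\te)|^2-\widehat d_{c,k}\Big).
\]
\item[(iv)] \emph{Invert.} Let $\widehat W_2$ minimise $\sum_k|\tau_k(w)-a_k|^2$ over $w\in\cW$. If $\cC$ is empty, set $\widehat W_2=0$.
\end{itemize}

We will show that the average in (iii) is close to $\tau_k(W)+2\tau_k(\widetilde w-W)$. The error of $\widetilde w$ therefore cancels from $a_k$ to first order. Neither estimator uses the labels of the particles.

\section{The asymptotic theory}\label{sec4}

We begin with the risks of the two estimators. The constants do not depend on $N$, $M$, $\ep$ or $T$.

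\begin{prop}\label{prop:pl}
Under {\rm(A)},
\[
\E\big[\|\widehat W_1-W\|_{L^2}^2\big]\lesssim\nu^{-2s/(2s+d)}+\nu^{-1}\bN^{d/(2r+d)}.
\]
\end{prop}
\begin{proof} See Section~\ref{sec7}. \end{proof}

\begin{prop}\label{prop:per}
Under {\rm(A)}, if $n\ge\nu^{3s}$, then
\[
\E\big[\|\widehat W_2-W\|_{L^2}^2\big]\lesssim\nu^{-2s/(2s+d)}+\min\{1,\rho\}^2.
\]
\end{prop}
\begin{proof} See Section~\ref{sec7}. \end{proof}

\noindent
For a sufficiently smooth background the two results together cover all values of $n$.

\begin{theo}\label{th:upper}
Let $r\ge s+3s(s+d/2)$. Put $\widehat W=\widehat W_1$ if $n<\nu^{3s}$, and $\widehat W=\widehat W_2$ otherwise. Under {\rm(A)},
\[
\E\big[\|\widehat W-W\|_{L^2}^2\big]\lesssim\nu^{-2s/(2s+d)}+\min\{1,\rho\}^2.
\]
\end{theo}
\begin{proof}
If $n<\nu^{3s}$, then $\bN\le\nu^{1+3s}\le\nu^{(2r+d)/(2s+d)}$, so the first term dominates in Proposition~\ref{prop:pl}. Otherwise Proposition~\ref{prop:per} applies.
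\end{proof}

\begin{rem}
The condition on $T$ is used only in Proposition~\ref{prop:time}. It can be dropped whenever the law of the data is within $O(1/\bN)$ of $p$ in total variation, since we may then take $q=p$.
\end{rem}

\section{Lower bounds for the interaction potential}\label{sec5}

Both terms in Theorem~\ref{th:upper} are unavoidable.

\begin{theo}\label{th:lower}
In both schemes, for every integer $r\ge s$,
\[
\mathcal R\gtrsim\nu^{-2s/(2s+d)}+\min\{1,\rho\}^2.
\]
This holds already for stationary systems with $U=0$. The first term remains a lower bound when it is also known that $V=0$.
\end{theo}
\begin{proof} See Section~\ref{sec7}. \end{proof}

\noindent
Combining the bounds gives the main result.

\begin{cor}\label{cor}
If $r\ge s+3s(s+d/2)$, then
\[
\mathcal R\asymp
\begin{cases}
\ep^{2sd/(2s+d)}+\min\{1,N\ep^{2r+d}\}^2&\text{in scheme {\rm(I)}},\\
M^{-2s/(2s+d)}&\text{in scheme {\rm(II)}}.
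\end{cases}
\]
Moreover, in scheme {\rm(I)} and for every integer $r\ge s$, we have $\mathcal R\to0$ if and only if $N\ep^{2r+d}\to0$.
\end{cor}
\begin{proof}
The first claim follows from Theorems~\ref{th:upper} and~\ref{th:lower}. For the second, note that $\rho\to0$ implies $\ep\to0$, and that the last term in Proposition~\ref{prop:pl} equals $\rho^{d/(2r+d)}$ in scheme (I).
\end{proof}

\begin{rem}
For $\ep\asymp N^{-\gamma}$ with $0<\gamma<1/d$, the rate in scheme (I) is $N^{-2b}$ with
\[
b=\min\Big\{\frac{\gamma sd}{2s+d},\ \big(\gamma(2r+d)-1\big)_+\Big\}.
\]
If $U$ and $V$ are infinitely smooth, we may choose $r$ so that the first exponent applies to any given $\gamma$. At fixed $\ep$ and $r$, adding particles eventually makes the problem harder. The fluctuations shrink until a small change of $V$ can imitate a change of $W$.
\end{rem}

\begin{rem}\label{rem:force}
By interpolation, a risk bound $\delta$ for $W$ gives the bound $O(\delta^{(s-1)/s})$ for the interaction function $\nabla W$. In Theorem~\ref{th:upper} this yields $\nu^{-2(s-1)/(2s+d)}$ whenever $\rho\le K^{-s}$. The proof of Theorem~\ref{th:lower} shows that this rate is optimal too.
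\end{rem}

\section{Conclusions and outlook}\label{sec6}

We have found the exact order of the minimax risk for a single snapshot with an interaction of arbitrary range, and for repeated snapshots in the mean-field scaling. Our results concern the torus, so they do not contain the theorems of \cite{ABPPZ,BPP} on the real line. The estimators use $s,r,R$ and $\ep$, and adaptation is left open. We have not optimised the conditions on $r$ and $T$, and we do not determine the shortest observation time that gives these rates. The invariant measure cannot separate the diffusion coefficient from the size of the drift. Estimating it calls for observations at several times, as in \cite{APP}.

\section{Proofs}\label{sec7}

\subsection{Proof of Proposition \ref{prop:time}}

In scheme (I), stability passes to the torus: repeat a configuration periodically in a large box and divide by the number of periods. Hence $H\ge-O(\bN)$, which is also clear in scheme (II). Since $\|\vp\|_{L^1}\lesssim1$, Jensen's inequality gives $|\log\int e^{-H}|\lesssim\bN$. Thus $p\le e^{O(\bN)}$, and in the stationary case we take $q=p$.

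Now let the initial positions be i.i.d. We have $\|\vp\|_{L^1}\lesssim1$ and $\|\vp\|_{L^2}^2\lesssim\ep^{-d}\le N$. So $\E[H(X_0)]\lesssim\bN$, and the variance formula for $U$-statistics gives $\Var H(X_0)\lesssim\bN$. Let $g$ be the initial density divided by $p$; then $\log g\le H+O(\bN)$. By Chebyshev's inequality, for a large constant $C_0$, clipping $g$ to $[e^{-C_0\bN},e^{C_0\bN}]$ changes it by at most $1/\bN$ in $L^1(p)$. Let $g_0$ be the clipped function, normalised to have $p$-mean one. Let $g_t=P_tg_0$, where $P_t$ is the semigroup of the system, and set $q=g_Tp$. This density is $C^1$ by parabolic regularity. It lies within $O(1/\bN)$ of the law of the data, and $|\log g_T|\lesssim\bN$.

A symmetric Markov semigroup extends analytically to a family of contractions of $L^a$, $1<a<\infty$, in the sector $|\arg t|<\frac\pi2(1-|2/a-1|)$; see \cite[Chapter III, Section 2]{Ste}. Take $a=1+1/\bN$. Then $\|g_0\|_{L^a(p)}\lesssim1$ and the half-angle is $\pi/(\bN+1)$. Cauchy's estimate gives $\|\partial_tg_t\|_{L^1(p)}\lesssim\bN/t$. Integrating by parts,
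\[
I(q|p)=-2\int(\partial_tg_t)|_{t=T}\,(\log g_T)\,p\lesssim\bN^2/T\le\bN^{-8}.\tag*{\qed}
\]

\subsection{Preliminary results}

The loss of our estimators is bounded and $1/\bN\le K^{-2s}$. In the proofs of the upper bounds we may therefore assume that the data have density $q$. Rescaling to the $y_i$ can only decrease $I(q|p)$.

\begin{lem}\label{lem:cells}
If $\Lambda$ is large enough, then $|\cC|\ge\nu/(4\Lambda)$ with probability at least $1-e^{-\bN}$.
\end{lem}
\begin{proof}
At most $b\nu$ cells are irregular, where $b=(2r+5)^d/\Lambda$. For independent uniform particles, a fixed set of at most $b\nu$ cells contains $\bN/2$ or more particles with probability at most $(2eb)^{\bN/2}$, by Chernoff's bound. There are at most $2^{\bN}$ sets of cells, and $q\le e^{O(\bN)}$. Hence for large $\Lambda$ we have $|\cO|\ge\bN/2$ with probability at least $1-e^{-\bN}$. Cells with $N_c<n/4$ hold at most $\bN/4$ particles in total, and a regular cell holds at most $\Lambda n$. The claim follows.
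\end{proof}

We use the following theorem of Wu \cite[Theorem 2.1]{Wu}. Consider a probability measure on a finite product of Polish spaces, with one-coordinate conditional laws $p_i$. Let $\gamma_{ij}$ be the largest change of $p_i$, in total variation, caused by changing coordinate $j$. If $\max_i\sum_{j\ne i}\gamma_{ij}\le1/2$, then for every bounded $G$,
\begin{equation}\label{wu}
\Var G\le2\sum_i\E[\Var_{p_i}G].
\end{equation}

For the next lemma, let $(c_i)_{i\in\cA}$ be any finite family of cubes with sides in $[1,2r+3]$. Let $\tilde p\propto e^{-\tilde H}$ be a density on their product, with $\tilde H\in C^2$ and
\begin{equation}\label{local}
|\nabla_i\tilde H|\lesssim1,\qquad\sum_{j\ne i}\Gamma_{ij}\lesssim1,\qquad\text{where }\Gamma_{ij}=\sup\|\nabla_i\nabla_j\tilde H\|.
\end{equation}
Let $p_i$ be the conditional density of $y_i$ given the other coordinates under $\tilde p$. Let $\tilde q$ be a positive $C^1$ density and $\tilde I=I(\tilde q|\tilde p)$. We denote by $D_i$ either of the operations
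\begin{equation}\label{Di}
D_ig=g(y_i)-\int gp_i\qquad\text{or}\qquad D_ig=\frac{g(y_i)}{p_i(y_i)}.
\end{equation}
The second is applied only when $\int_{c_i}g=0$. In both cases $D_ig$ has conditional mean zero under $\tilde p$.

\begin{lem}\label{lem:local}
Assume \eqref{local}.
\begin{itemize}
\item[\rm(a)] We have $p_i\asymp1$, and changing $y_j$ changes $p_i$ by $O(\Gamma_{ij})$ in the supremum norm.
\item[\rm(b)] Let $G'$ be obtained from a bounded function $G$ by averaging at most four given coordinates with their conditional law under $\tilde p$. Then $|\E_{\tilde q}[G-G']|\lesssim\|G\|_\infty\tilde I^{1/2}$.
\item[\rm(c)] For bounded functions $g_i$ on $c_i$ with values in a separable Hilbert space,
\[
\E_{\tilde q}\Big\|\sum_iD_ig_i\Big\|^2\lesssim\sum_i\|g_i\|_{L^2}^2+\tilde I^{1/2}\Big(\sum_i\|g_i\|_\infty\Big)^2.
\]
For scalar $g_i$ with $|g_i|\le1$, we also have $\E_{\tilde q}|\sum_iD_ig_i|^4\lesssim|\cA|^2+|\cA|^4\tilde I^{1/2}$.
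\item[\rm(d)] For bounded real $g_i$ with $\int g_i=0$, we have $\Var_{\tilde p}\sum_ig_i(y_i)\gtrsim\sum_i\|g_i\|_{L^2}^2$.
\item[\rm(e)] If $\max_i\sum_{j\ne i}\Gamma_{ij}$ is below a small constant, then $\tilde p$ satisfies \eqref{wu}, and $\|\tilde q-\tilde p\|_{L^1}\lesssim\tilde I^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) As a function of $y_i$, $\tilde H$ has bounded oscillation, and its increment in $y_j$ has oscillation $O(\Gamma_{ij})$.

(b) For two densities $p',q'$ and $u=(q'/p')^{1/2}$,
\begin{equation}\label{hell}
\|q'-p'\|_{L^1}^2\le8\Big(1-\int up'\Big)\le8\Var_{p'}u.
\end{equation}
Apply this to the conditional densities of the given coordinates. The conditional density under $\tilde p$ is bounded above and below on a box of bounded dimension, so it satisfies a Poincar\'e inequality. The $\tilde q$-expectation of the right side of \eqref{hell} is therefore $O(\tilde I)$.

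(c) Let $\Phi=\sum_iD_ig_i$. Let $\Phi^i$ be $\sum_{j\ne i}D_jg_j$, evaluated with $y_i$ moved to the centre of $c_i$. Put $b_j=\|g_j(y_j)\|+\|g_j\|_{L^2}$. By (a),
\[
\|D_ig_i\|\lesssim b_i,\qquad\|\Phi-\Phi^i\|\lesssim b_i+\sum_{j\ne i}\Gamma_{ij}b_j.
\]
Write $\|\Phi\|^2=\sum_i\ang{D_ig_i,\Phi-\Phi^i}+\sum_i\ang{D_ig_i,\Phi^i}$. The first sum is $O(\sum_ib_i^2)$, because $\Gamma$ is symmetric with bounded row sums. By (a) and (b), $\E_{\tilde q}[b_i^2]\lesssim\|g_i\|_{L^2}^2+\|g_i\|_\infty^2\tilde I^{1/2}$. The $i$th term of the second sum has $p_i$-mean zero, so (b) bounds its expectation. This proves the first inequality.

For the second we may take the $g_i$ real. The same splitting of $\Phi^4=\sum_i(D_ig_i)\Phi^3$, with $|\Phi-\Phi^i|\lesssim1$, gives $\E_{\tilde q}[\Phi^4]\lesssim|\cA|(1+\E_{\tilde q}[\Phi^2])+|\cA|^4\tilde I^{1/2}$. Now use the first inequality.

(d) Under $\tilde p$, the covariance of $\sum_ig_i(y_i)$ and $\sum_ig_i(y_i)/p_i(y_i)$ equals $\sum_i\|g_i\|_{L^2}^2$. Apply the Cauchy--Schwarz inequality and (c) with $\tilde q=\tilde p$.

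(e) The first claim follows from (a). For $u=(\tilde q/\tilde p)^{1/2}$, inequality \eqref{wu} and the Poincar\'e inequality for each $p_i$ give $\Var_{\tilde p}u\lesssim\tilde I$. Then use \eqref{hell}.
\end{proof}

We apply Lemma~\ref{lem:local} conditionally. Unless stated otherwise, we first condition on the cell of every particle. We then choose a set $\cA\subset\cO$ of \emph{active} particles and condition on the positions of all others. The conditional densities of $p$ and $q$ play the roles of $\tilde p$ and $\tilde q$. Call two cells neighbours if they coincide or touch. Then \eqref{local} holds by regularity, since
\begin{equation}\label{Gamma}
\Gamma_{ij}\lesssim n^{-1}\mathbf 1\{c_i,c_j\text{ are neighbours}\}+N^{-1}\mathbf 1\{\text{scheme (I)}\}.
\end{equation}
Conditioning does not alter $\nabla_i\log(q/p)$ for active $i$, so
\begin{equation}\label{Ismall}
\E[\tilde I^{1/2}]\le I(q|p)^{1/2}\lesssim\bN^{-4}.
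\end{equation}

Set $\te^*=(W,v^*)\in\Theta$, where $v^*=V+N^{-1}\sum_jU(\cdot-\ep y_j)$. Let $\pi_c$ be the density on $c$ proportional to $e^{-F^{\te^*}}$. For $i\in\cO$, whatever the choice of $\cA$,
\begin{equation}\label{pi}
p_i\propto\exp\big(-F_i^{\te^*}+N^{-1}U(\ep(\cdot-y_i))\big),\qquad p_i=\pi_{c_i}\big(1+O(1/n)\big).
\end{equation}
As $r>d/2$, the function $v^*(\ep\,\cdot)$ has bounded $H^r$ norm on boxes of bounded size. Hence $\pi_c\asymp1$ and $\|\pi_c\|_{H^s(c)}\lesssim1$ for regular $c$. We fix $\Lambda'$ so that $\pi_c$ belongs to the class in step (i) of the procedure.

Next we embed the parameters in the Hilbert space $\HH=H^s(\T^d)\times H^r(\T^d)$. In scheme (I), fix a smooth $\chi$ supported in $(-1/2,1/2)^d$ and equal to one on $\{|y|\le1/4\}$. In scheme (II), put $\chi=1$. An element $\te=(g,v)\in\HH$ generates the fields of $(w,v)$ with $w=\chi g$. Identifying $w\in\cW$ with its periodisation makes $\Theta$ a bounded subset of $\HH$. Let $(e_k)_{k\in\Z^d}$ be the real trigonometric basis of $L^2(\T^d)$, where $e_k$ has frequencies $\pm k$.

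The next lemma controls the noise uniformly in $\te$. Let $Q$ and $Q'$ be linear maps on $C([0,1]^d)$. The map $Q$ takes values in a Hilbert space, and $Q'$ takes values in the continuous $\mathbb C^m$-valued functions of integral zero. Assume
\[
\|Q'F\|_{L^2}\lesssim\|QF\|\lesssim\|F\|_{L^2},\qquad\|Q'F\|_\infty\lesssim\bN\|F\|_\infty.
\]
Let the set $\cO'\subset\cO$ and the weights $\alpha_i\in[0,4]$ depend only on the cells of the particles. Restricting $F_i^\te$ to $c_i$, define
\[
J\te=(QF_i^\te)_{i\in\cO'},\qquad\xi(\te)=\sum_{i\in\cO'}\alpha_iD_i(Q'F_i^\te).
\]

\begin{lem}\label{lem:self}
Let $\kappa\ge K$ and $\la=\kappa^d$. Let $\sP$ be the projection in $\HH$ onto the frequencies $|k|>2\kappa$. Suppose that the Hilbert--Schmidt norm satisfies $\E\|J\sP\|_{\HS}^2\lesssim\la^2$. Then there is a random variable $\Xi\ge0$ with $\E[\Xi]\lesssim\la$ such that
\[
|\xi(\te)|^2\le\Xi\,\big(\|J\te\|^2+\nu\|w\|_{L^2}^2+\la\|\te\|_\HH^2\big)\qquad\text{for all }\te\in\HH.
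\]
The same statement holds with $\HH$ replaced throughout by the subspace $\{v=0\}$.
\end{lem}

\begin{proof}
Let $S$ contain each particle independently with probability $1/2$, independently of the data. On each torus put $Z^\te=v(\ep\,\cdot)+2n^{-1}\sum_{j\notin S}w(\cdot-y_j)$. Define
\[
\xi_S(\te)=\sum_{i\in\cO'\cap S}\alpha_iD_i(Q'Z^\te|_{c_i}),\qquad
\ang{\Sigma_S\te,\te}=\sum_{i\in\cO'\cap S}\|QZ^\te|_{c_i}\|^2,\qquad A_S=\Sigma_S+\la.
\]
Let $\E_S$ denote expectation over $S$ alone. Given $i\in S$, the mean of $Z^\te$ is $F_i^\te$. Therefore $\xi=2\E_S[\xi_S]$ and
\begin{equation}\label{decouple}
2\E_S\ang{\Sigma_S\te,\te}=\|J\te\|^2+\frac1{n^2}\sum_{i\in\cO'}\sum_{j\ne i}\|Qw(\cdot-y_j)|_{c_i}\|^2\lesssim\|J\te\|^2+\nu\|w\|_{L^2}^2.
\end{equation}
Here $j$ runs over the copy containing $i$, and only $O(n)$ indices $j$ contribute.

Take $\cA=\cO'\cap S$. Both $Z^\te$ and $A_S$ are fixed by the conditioning. Apply Lemma~\ref{lem:local}(c), where $g_i(z)$ is the operator $\te\mapsto\alpha_i(Q'Z^\te|_{c_i})(z)$ composed with $A_S^{-1/2}$. Its Hilbert--Schmidt norm is $O(\bN)$, because $\sum_k\ang k^{-2s}<\infty$. With \eqref{Ismall} we get
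\[
\E\|\xi_SA_S^{-1/2}\|_{\HS}^2\lesssim1+\E[\tr(A_S^{-1}\Sigma_S)].
\]
For any trace class $\Sigma\ge0$, the operator $(\Sigma+\la)^{-1}\Sigma$ is bounded by both $1$ and $\Sigma/\la$. Hence
\begin{equation}\label{trace}
\tr\big((\Sigma+\la)^{-1}\Sigma\big)\lesssim\la+\la^{-1}\tr(\sP\Sigma\sP).
\end{equation}
By \eqref{decouple}, $\E[\tr(\sP\Sigma_S\sP)]\lesssim\la^2+\nu\kappa^{d-2s}\lesssim\la^2$. Finally, the Cauchy--Schwarz inequality gives
\[
|\xi(\te)|^2\le4\,\E_S\|\xi_SA_S^{-1/2}\|_{\HS}^2\;\E_S\ang{A_S\te,\te},
\]
and \eqref{decouple} completes the proof.
\end{proof}

We also record an elementary fact. If $g$ is supported in $[-1,1]^d$ and $t\ne0$, then on this cube $g$ is a finite telescoping sum of translates of $g-g(\cdot+t\mathbf e)$. Consequently
\begin{equation}\label{tele}
\|g\|_{L^2(\R^d)}\le C_t\,\|g(\cdot+t\mathbf e)-g\|_{L^2(\R^d)}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:pl}}

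In Lemma~\ref{lem:self} take $\cO'=\cO$, $\alpha_i=1$, $QF=Q'F=F-\int F$ and the first operation in \eqref{Di}. Let $\kappa=\max\{K,\bN^{1/(2r+d)}\}$. We must show that the risk is $O(\la/\nu)$.

\medskip\noindent
\emph{Step 1: high frequencies.} We claim that, for a cell $c$ and $y\in c$,
\begin{equation}\label{smooth}
\E\big[\mathbf 1\{c\text{ regular}\}\,|((\chi e_k)\star\mu)(y)|^2\big]\lesssim\ang k^{-2r}+1/n.
\end{equation}
Write $\sB_m=\sB_m(c)$; this is a cube or the whole torus. In this step we condition only on the set of particles in $\sB_{r+1}$ and on the positions of all other particles. This determines whether $c$ is regular. If it is, Lemma~\ref{lem:local} and \eqref{Ismall} apply with all cubes equal to $\sB_{r+1}$.

Put $F=F^{\te^*}$ and $b=\mu(\sB_{r+1})/\int_{\sB_{r+1}}e^{-F}\lesssim1$. Let $\eta$ be the signed measure $\mu-be^{-F}dy$ on $\sB_{r+1}$. As in \eqref{pi}, the conditional densities are proportional to $e^{-F}$ up to a factor $1+O(1/n)$. So Lemma~\ref{lem:local}(c) gives, for every fixed bounded $g$,
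\begin{equation}\label{eta}
\E\big[\mathbf 1\{c\text{ regular}\}\,|\eta(g)|^2\big]\lesssim\|g\|_\infty^2/n.
\end{equation}
Define $F_0=F$ and, for $0\le m<r$,
\[
F_{m+1}=v^*(\ep\,\cdot)+W\star(be^{-F_m})\qquad\text{on }\sB_{r-m}.
\]
Convolution with $W\in C^1$ gains one derivative, and $G\mapsto e^{-G}$ preserves bounded sets of $H^m\cap L^\infty$. By induction, $F_m$ is bounded in $H^m\cap L^\infty$ on $\sB_{r+1-m}$. On $\sB_{r-m}$ we have
\[
F-F_{m+1}=W\star\eta+W\star\big(b(e^{-F}-e^{-F_m})\big).
\]
Another induction gives $\|F-F_r\|_{L^2(\sB_1)}\lesssim\|W\star\eta\|_{L^2(\sB_r)}$. Now decompose
\[
\mu=\eta+b(e^{-F}-e^{-F_r})\,dy+be^{-F_r}dy\qquad\text{on }\sB_1.
\]
By \eqref{eta}, the first two terms contribute $O(1/n)$ to \eqref{smooth}. The third contributes $O(\ang k^{-2r})$, by $r$ integrations by parts. This proves \eqref{smooth}.

Summing over the cells gives $\E\|J(e_k,0)\|^2\lesssim\bN\ang k^{-2r}+\nu$. Also $\|J(0,e_k)\|^2\lesssim\bN$. Therefore
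\begin{equation}\label{HS}
\E\|J\sP\|_{\HS}^2\lesssim\nu\kappa^{d-2s}+\bN\kappa^{d-2r}\lesssim\la^2,
\end{equation}
and Lemma~\ref{lem:self} applies.

\medskip\noindent
\emph{Step 2: the fields determine the potential.} We show that, for a suitable constant $C_1$,
\begin{equation}\label{coerc}
\E[\mathsf E]\lesssim\la,\qquad\text{where }\mathsf E=\sup_{\te\in\Theta-\Theta}\big(\nu\|w\|_{L^2}^2-C_1\|J\te\|^2\big).
\end{equation}
Since $0\le\mathsf E\lesssim\nu$, we may work on the event of Lemma~\ref{lem:cells}. For a small constant $b_0$, choose $\lceil b_0\nu\rceil$ cells of $\cC$, no two of them neighbours. Choose $\lceil b_0n\rceil$ active particles in each. By \eqref{Gamma}, the off-diagonal row sums of $\Gamma$ are $O(b_0)$. We fix $b_0$ so small that Lemma~\ref{lem:local}(e) applies. Both $\mathsf E$ and $\|J\sP\|_{\HS}^2$ are $O(\bN)$. By that lemma, \eqref{Ismall} and \eqref{HS}, it suffices to prove
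\begin{equation}\label{coerc2}
\E_{\tilde p}[\mathsf E]\lesssim\la+\la^{-1}\E_{\tilde p}\|J\sP\|_{\HS}^2.
\end{equation}

Write $\bar J=\E_{\tilde p}[J]$, $\tilde J=J-\bar J$ and $\tilde J_k=\tilde J(e_k,0)$. The vector $J\te$ is a fixed term plus $\sum_{j\in\cA}u_j(y_j)$. The $i$th component of $u_j(z)$ is $n^{-1}Qw(\cdot-z)|_{c_i}$ if $i\ne j$ and $c_i,c_j$ are neighbours, and zero otherwise. Each $i\in\cO$ is paired in this way with $O(n)$ indices $j$, and conversely. So for $w=\chi e_k$ and every vector $x$,
\[
\sup_z\|u_j(z)\|^2\lesssim1/n,\qquad\sum_j\sup_z\ang{u_j(z),x}^2\lesssim\|x\|^2.
\]
Inequality \eqref{wu} now yields, uniformly in $k$ and $l$,
\begin{equation}\label{three}
\E_{\tilde p}\|\tilde J_k\|^2\lesssim\nu,\qquad\E_{\tilde p}\ang{\tilde J_k,x}^2\lesssim\|x\|^2,\qquad\Var_{\tilde p}\ang{\tilde J_k,\tilde J_l}\lesssim\nu.
\end{equation}
For the last bound, the squared one-coordinate changes of $\ang{\tilde J_k,\tilde J_l}$ sum to $O(\|\tilde J_k\|^2+\|\tilde J_l\|^2+\bN/n^2)$.

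For $w\in\cW-\cW$ and any $g_1,g_2\in L^2([0,1]^d)$,
\begin{equation}\label{double}
\iint_{[0,1]^{2d}}|w(y-z)-g_1(y)-g_2(z)|^2\,dy\,dz\gtrsim\|w\|_{L^2}^2.
\end{equation}
In scheme (II) this is orthogonality. In scheme (I), put $h=\mathbf e/8$ and let $y,z\in[0,7/8]^d$. Add the values of $w(y-z)-g_1(y)-g_2(z)$ at $(y+h,z)$ and $(y,z+h)$, and subtract those at $(y,z)$ and $(y+h,z+h)$. The result is $w(u+h)+w(u-h)-2w(u)$ with $u=y-z$. This function is supported in $|u|\le3/8$, and two applications of \eqref{tele} give \eqref{double}.

Apply Lemma~\ref{lem:local}(d) to the coordinates of $\sum_ju_j(y_j)$ in an orthonormal basis. For each $j$, keep only the components $i\ne j$ with $c_i=c_j$; there are at least $n/8$ of them. By \eqref{double}, there is a constant $b_1>0$ such that
\begin{equation}\label{meanlow}
\E_{\tilde p}\|\tilde J\te\|^2\ge2b_1\nu\|w\|_{L^2}^2,\qquad\te\in\Theta-\Theta.
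\end{equation}

Let $\alpha=(2s+d)/(4s)$, so that $1/2<\alpha<1$ and $2\alpha s>d$. Put
\[
\Omega^2=\frac1\nu\sum_{k,l}\ang k^{-2\alpha s}\ang l^{-2\alpha s}\big(\ang{\tilde J_k,\tilde J_l}-\E_{\tilde p}\ang{\tilde J_k,\tilde J_l}\big)^2.
\]
Then $\E_{\tilde p}[\Omega^2]\lesssim1$ by \eqref{three}. The Cauchy--Schwarz inequality and interpolation give, for all $\te\in\Theta-\Theta$,
\[
\big|\|\tilde J\te\|^2-\E_{\tilde p}\|\tilde J\te\|^2\big|\le\sqrt\nu\,\Omega\,\|w\|_{H^{\alpha s}}^2\lesssim\sqrt\nu\,\Omega\,\|w\|_{L^2}^{2(1-\alpha)}.
\]
Since $\nu^{1-1/(2\alpha)}=K^d\le\la$, Young's inequality and \eqref{meanlow} imply
\begin{equation}\label{tildelow}
\|\tilde J\te\|^2\ge b_1\nu\|w\|_{L^2}^2-O(\la\Omega^{1/\alpha}).
\end{equation}

It remains to control the cross term. Put $\bar A=\bar J^*\bar J+\la$ and $\Upsilon=\sum_k\ang k^{-2s}\|\bar A^{-1/2}\bar J^*\tilde J_k\|^2$. For $\te\in\Theta-\Theta$,
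\[
2|\ang{\bar J\te,\tilde J\te}|\le\ang{\bar A\te,\te}+\|\bar A^{-1/2}\bar J^*\tilde J\te\|^2\le\|\bar J\te\|^2+O(\la+\Upsilon).
\]
Hence $\|J\te\|^2\ge\|\tilde J\te\|^2-O(\la+\Upsilon)$. By \eqref{three}, \eqref{trace} and Jensen's inequality,
\[
\E_{\tilde p}[\Upsilon]\lesssim\tr(\bar A^{-1}\bar J^*\bar J)\lesssim\la+\la^{-1}\E_{\tilde p}\|J\sP\|_{\HS}^2.
\]
Together with \eqref{tildelow} and $1/\alpha<2$, this proves \eqref{coerc2} with $C_1=1/b_1$.

\medskip\noindent
\emph{Step 3: conclusion.} Let $\widehat\te$ minimise \eqref{pl}, and put $\te=(w,v)=\widehat\te-\te^*$. All fields are uniformly bounded on regular cells. So the second derivative of $t\mapsto\ell(\te^*+t\te)$, which is a sum of variances, is $\gtrsim\|J\te\|^2$ on $[0,1]$. By \eqref{pi}, the first derivative at zero is $\xi(\te)+O(1)$. Indeed, each of the $N$ terms has an error $O(1/N)$ in scheme (I), and there is no error in scheme (II). Since $\ell(\widehat\te)\le\ell(\te^*)$, we obtain $\|J\te\|^2\lesssim|\xi(\te)|+1$.

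Let $G=\|J\te\|^2+\nu\|w\|_{L^2}^2+\la$. Lemma~\ref{lem:self} gives $G\lesssim\sqrt{\Xi G}+\mathsf E+\la$, and so $G\lesssim\Xi+\mathsf E+\la$. By \eqref{coerc}, $\E\|w\|_{L^2}^2\lesssim\la/\nu$. \qed

\subsection{Proof of Proposition \ref{prop:per}}

The loss is bounded, so we may assume $\rho\le1$. Unless indicated otherwise, sums run over $c\in\cC$ and $|k|\le K$, and $\|\cdot\|$ is the Euclidean norm of an array with these indices.

\medskip\noindent
\emph{Step 1: the test functions.} For $w\in\cW-\cW$,
\begin{equation}\label{inv}
\|w\|_{L^2}^2\lesssim\sum_k|\tau_k(w)|^2+K^{-2s}.
\end{equation}
In scheme (II), the $\tau_k(w)$ are the Fourier coefficients of $w$, and \eqref{inv} is immediate. In scheme (I), they are the Fourier coefficients of
\[
u\mapsto\big((\sD^*\sD)^rw\big)(u)\int\chi_0(u+z)\chi_0(z)\,dz.
\]
The first factor is supported in $|u|\le5/16$, where the second is smooth and positive. The product is bounded in $H^s$, and by \eqref{tele} its $L^2$ norm is $\gtrsim\|w\|_{L^2}$. This proves \eqref{inv}.

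In both schemes, Parseval's identity gives $\sum_k|\int f_kF|^2\lesssim\|F\|_{L^2}^2$. In scheme (I), the sum is at most $\|\chi_0(\sD^*)^rF\|_{L^2}^2\lesssim\|\partial_1^rF\|_{L^2}^2$. Summing over the cells, we get in that scheme
\begin{equation}\label{back}
\|\Psi(0,v)\|^2\lesssim n\ep^{2r-d}\|v\|_{H^r}^2=\rho\nu\|v\|_{H^r}^2.
\end{equation}
Put $\te^\circ=(W,0)$ in scheme (I) and $\te^\circ=\te^*$ in scheme (II). Then $\te^\circ$ is admissible in step (ii) of the procedure, and $b:=\Psi(\te^\circ-\te^*)$ satisfies $\|b\|^2\lesssim\rho\nu$.

\medskip\noindent
\emph{Step 2: linearisation.} Define the ideal residuals and their diagonal terms by
\[
\zeta_{c,k}=\frac{\sqrt n}{N_c}\sum_{i:c_i=c}\frac{f_k(y_i)}{p_i(y_i)},\qquad d_{c,k}=\frac n{N_c^2}\sum_{i:c_i=c}\frac{|f_k(y_i)|^2}{p_i(y_i)^2}.
\]
Let $\sigma=s-2>d/2$ and $\omega_c=\sqrt n\,\|\Pi_c-\pi_c\|_*$. Extending functions on $c$ to $2$-periodic functions shows that
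\[
\omega_c^2\lesssim n\sum_{l\in\Z^d}\ang l^{-2\sigma}\big|(\Pi_c-\pi_c)(e^{\pi\ii l\cdot})\big|^2.
\]
Apply the fourth moment bound of Lemma~\ref{lem:local}(c) to the particles in $c$. With \eqref{Ismall}, \eqref{pi} and Minkowski's inequality, it gives
\begin{equation}\label{four}
\E\big[\mathbf 1\{c\in\cC\}\big(\omega_c^4+|\zeta_{c,k}|^4\big)\big]\lesssim1.
\end{equation}

Let $u=\widehat\pi_c-\pi_c$. Then $\|u\|_*\le2\omega_c/\sqrt n$ and $\|u\|_{H^s}\lesssim1$. We also have $\|u\|_{L^2}^2\le\|u\|_*\|u\|_{H^\sigma}$ and $\|u\|_{H^\sigma}\lesssim\|u\|_{L^2}^{2/s}$. With $\beta=1/(s-1)<1$, it follows that
\[
\|u\|_{H^\sigma}\lesssim\|u\|_*^\beta,\qquad\|u\|_{L^2}^2\lesssim\|u\|_*^{1+\beta}.
\]
Consider the identity
\begin{align*}
\frac{l_{c,k}}{\sqrt n}={}&\int f_k\log\pi_c+\int\frac{f_k}{\pi_c}\,d\Pi_c\\
&+\int f_k\Big(\log\frac{\widehat\pi_c}{\pi_c}+\frac{\pi_c}{\widehat\pi_c}-1\Big)-\int\frac{f_ku}{\widehat\pi_c\pi_c}\,d(\Pi_c-\pi_c).
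\end{align*}
The first term on the right equals $-\Psi_{c,k}(\te^*)/\sqrt n$. The second is $\zeta_{c,k}/\sqrt n+O(1/n)$, by \eqref{pi}. The third is $O(\|u\|_{L^2}^2)$. Since $H^\sigma(c)$ is an algebra and $\|f_k\|_{H^\sigma}\lesssim K^\sigma$, the fourth is $O(K^\sigma\|u\|_{H^\sigma}\,\omega_c/\sqrt n)$.

The assumption $n\ge\nu^{3s}$ implies $K^\sigma n^{-\beta/2}\le1/\nu$. Therefore
\begin{equation}\label{linear}
l+\Psi(\te)=\zeta+\Psi(\te-\te^\circ)+b+\Delta,\qquad
|\Delta_{c,k}|+|\widehat d_{c,k}-d_{c,k}|\lesssim\frac{1+\omega_c^2}\nu,
\end{equation}
where the bound for $\widehat d_{c,k}$ uses $\|u\|_\infty\lesssim\|u\|_{H^\sigma}$. We collect the negligible terms in
\[
\mathsf N=\frac1\nu\sum_{c,k}\big(1+\omega_c^4+|\zeta_{c,k}|^2\big).
\]
By \eqref{four} and \eqref{linear},
\begin{equation}\label{negl}
\E[\mathsf N]\lesssim K^d,\qquad\sum_{c,k}\big(|\Delta_{c,k}|^2+|\Delta_{c,k}\zeta_{c,k}|+|\widehat d_{c,k}-d_{c,k}|\big)\lesssim\mathsf N.
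\end{equation}

\medskip\noindent
\emph{Step 3: the periodogram of the ideal residuals.} Put $O_{c,k}=|\zeta_{c,k}|^2-d_{c,k}$. We claim that
\begin{equation}\label{period}
\E\big[|G_k|^2\big]\lesssim\nu,\qquad\text{where }G_k=\sum_c\big(O_{c,k}-\tau_k(W)\big).
\end{equation}
Take $m\in\{2,4\}$ distinct particles in $\cO$, numbered $1,\dots,m$ for convenience. Under $p$, given all cells and the positions of the other particles, their joint density has the form
\[
p_{1\dots m}=Z^{-1}\exp\Big(-\sum_ih_i(y_i)-\frac1n\sum_{i<j}\phi_{ij}(y_i-y_j)\Big).
\]
Here the $h_i$ are bounded, $\int_{c_i}e^{-h_i}=1$ and $Z=1+O(1/n)$. The function $\phi_{ij}$ equals $W+\ep^dU(\ep\,\cdot)$ for particles of the same copy, and zero otherwise. Dividing by the one-particle conditional densities gives
\[
\frac{p_{1\dots m}}{\prod_ip_i(y_i)}=\frac1Z\exp\Big(\frac1n\sum_{i<j}\phi_{ij}(y_i-y_j)\Big)\prod_i\int_{c_i}\exp\Big(-h_i(z)-\frac1n\sum_{j\ne i}\phi_{ij}(z-y_j)\Big)dz.
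\]
Expand the exponentials in powers of $1/n$, keeping the $h_i$ fixed. A term of order $n^{-l}$ from the last product depends on at most $l$ of the variables $y_j$. A term of order $n^{-l}$ from the first exponential depends on at most $2l$ of them.

Integrate against $\prod_ig_i(y_i)$, where each $g_i$ is $f_k$ or $\overline{f_k}$ on $c_i$. Since $\int g_i=0$, only terms involving all $m$ variables survive. Up to order $n^{-m/2}$, these are exactly the products of the $\phi_{ij}$ over a pairing of $\{1,\dots,m\}$. Thus
\begin{equation}\label{wick}
\int\prod_i\frac{g_i(y_i)}{p_i(y_i)}\,p_{1\dots m}=n^{-m/2}\Big(\sum_{\text{pairings}}\ \prod_{\{i,j\}}\iint g_i(y)g_j(z)\phi_{ij}(y-z)\,dy\,dz+O(1/n)\Big).
\end{equation}
For a pair $f_k,\overline{f_k}$ in the same cell, the double integral is $\tau_k(W)+O(1/\nu)$. For two cells that are not neighbours it is $O(1/\nu)$.

Now $O_{c,k}$ is $n/N_c^2$ times a sum over ordered pairs of distinct particles in $c$. Let $\E'$ denote expectation under $q$ given the cells of all particles. Use \eqref{wick}, Lemma~\ref{lem:local}(b) and $n\ge\nu$. For $c,c'\in\cC$ that are not neighbours, we get
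\[
\E'[O_{c,k}]=\tau_k(W)+O(\delta),\qquad\E'[O_{c,k}O_{c',k}]=\tau_k(W)^2+O(\delta),
\]
where $\delta=1/\nu+n^2\E'[\tilde I^{1/2}]$ and $\tilde I$ corresponds to $\cA=\cO$. By \eqref{Ismall}, $\E[\delta]\lesssim1/\nu$. These pairs of cells therefore contribute $O(\nu)$ to $\E[|G_k|^2]$. There are $O(\nu)$ pairs of neighbours, and each contributes $O(1)$ by \eqref{four}. This proves \eqref{period}.

\medskip\noindent
\emph{Step 4: the cross terms.} First let $G'_k=\sum_c\overline{\zeta_{c,k}}\,b_{c,k}$. We show that
\begin{equation}\label{cross1}
\E\|G'\|^2\lesssim\nu.
\end{equation}
In scheme (II), $b=0$. In scheme (I), $v^*$ is the average over $j$ of $v_j=V+U(\cdot-\ep y_j)$. By convexity it suffices to treat $b=\Psi(0,v_j)$ for a fixed $j$. Then
\[
G'=\sum_{i:c_i\in\cC}\frac{g_i(y_i)}{p_i(y_i)},\qquad g_i=\frac{\sqrt n}{N_{c_i}}\big(b_{c_i,k}\overline{f_k}\big)_k.
\]
By \eqref{back}, $\sum_i\|g_i\|_\infty^2\lesssim\nu$. The summand $i=j$ is thus $O(\sqrt\nu)$. For the other summands, apply Lemma~\ref{lem:local}(c) and \eqref{Ismall} with $j$ inactive. This gives \eqref{cross1}.

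Next let $\te=(w,v)$ be a difference of two parameters admissible in step (ii) of the procedure. Put
\[
\xi_k(\te)=\sum_c\big(\overline{\zeta_{c,k}}\,\Psi_{c,k}(\te)-\tau_k(w)\big).
\]
Inserting $F^\te=F_i^\te+n^{-1}w(\cdot-y_i)$, we find
\[
\xi_k(\te)=\sum_{i:c_i\in\cC}\frac n{N_{c_i}}\frac{\overline{f_k(y_i)}}{p_i(y_i)}\int_{c_i}f_kF_i^\te
+\sum_c\Big(\frac1{N_c}\sum_{i:c_i=c}\frac{\overline{f_k(y_i)}}{p_i(y_i)}\int_cf_k\,w(\cdot-y_i)-\tau_k(w)\Big).
\]
By \eqref{pi}, the last bracket is $O(1/n)$ plus the integral against $\Pi_c-\pi_c$ of a function with $H^\sigma$ norm $O(K^\sigma)$. It is therefore $O((1+\omega_c)/\nu)$, uniformly in $w$. The absolute values of these brackets sum over $c$ and $k$ to $O(\mathsf N)$.

To the first sum we apply Lemma~\ref{lem:self}. We take $\kappa=K$, $\cO'=\{i:c_i\in\cC\}$, $\alpha_i=n/N_{c_i}$, the second operation in \eqref{Di}, and
\[
QF=\Big(\int f_kF\Big)_k,\qquad Q'F=\Big(\Big(\overline{f_k}\int f_kF\Big)_k,\ \sum_k\overline{f_k}\int f_kF\Big).
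\]
The conditions on $Q$ and $Q'$ follow from the Bessel inequality in Step 1 and its dual form. In scheme (II), $J\sP=0$. In scheme (I) we work on $\{v=0\}$. For $|k|\le K$ and $|l|>2K$, integration by parts gives $|\int f_k\,(\chi e_l)(\cdot-z)|\le C_a|l|^{-a}$ for every $a$, uniformly in $z$. Hence $\|J\sP\|_{\HS}^2\le C_a'\bN K^{2d-2a}$. This is $O(1)$ for a suitable $a$, because $\rho\le1$ means $\bN\le\nu^{(2r+d)/d}$.

Finally, $\|J\te\|^2\lesssim\|\Psi(\te)\|^2+\nu$. We conclude that, uniformly in $\te$,
\begin{equation}\label{cross2}
\Big|\sum_k\xi_k(\te)\Big|+\Big(\sum_k|\xi_k(\te)|^2\Big)^{1/2}\lesssim\sqrt\Xi\,\big(\|\Psi(\te)\|+\sqrt\nu\big)+\mathsf N,\qquad\E[\Xi]\lesssim K^d.
\end{equation}

\medskip\noindent
\emph{Step 5: conclusion.} Let $\te=\widetilde\te-\te^\circ$. Compare the values of the contrast in step (ii) at $\widetilde\te$ and $\te^\circ$. By \eqref{linear},
\[
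\|\Psi(\te)\|^2\le2\Big|\sum_k\xi_k(\te)\Big|+2\|b+\Delta\|\,\|\Psi(\te)\|.
\]
With \eqref{negl} and \eqref{cross2}, this gives
\begin{equation}\label{pred}
\|\Psi(\te)\|^2\lesssim\Xi+\sqrt{\Xi\nu}+\mathsf N+\rho\nu.
\end{equation}
Now insert \eqref{linear} into the definition of $a_k$. The terms containing $\tau_k(\widetilde w)$ cancel, and
\begin{align*}
|\cC|\big(\tau_k(W)-a_k\big)={}&G_k+2\operatorname{Re}\big(G'_k+\xi_k(\te)\big)+\sum_c|\Psi_{c,k}(\te)+b_{c,k}+\Delta_{c,k}|^2\\
&+\sum_c\big(2\operatorname{Re}(\overline{\zeta_{c,k}}\Delta_{c,k})+d_{c,k}-\widehat d_{c,k}\big).
\end{align*}
Take the Euclidean norm in $k$, bounding it by the $\ell^1$ norm for the two sums over $c$. On the event of Lemma~\ref{lem:cells}, the estimates \eqref{negl}, \eqref{cross2} and \eqref{pred} give
\[
\|a-\tau(W)\|\lesssim\frac{\|G\|+\|G'\|+\sqrt{\Xi\nu}}\nu+\frac{\Xi+\mathsf N}\nu+\rho.
\]
The first fraction has second moment $O(K^d/\nu)$, by \eqref{period}, \eqref{cross1} and \eqref{cross2}. The second has first moment $O(K^d/\nu)$, which suffices because $\min\{1,x^2\}\le x$ for $x\ge0$. As $K^d/\nu=K^{-2s}$, we obtain
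\[
\E\big[\min\{1,\|a-\tau(W)\|^2\};\ |\cC|\ge\nu/(4\Lambda)\big]\lesssim K^{-2s}+\rho^2.
\]
By step (iv) of the procedure, $\|\tau(\widehat W_2-W)\|\le2\|a-\tau(W)\|$. The result follows from \eqref{inv}, Lemma~\ref{lem:cells} and the boundedness of the loss. \qed

\subsection{Proof of Theorem \ref{th:lower}}

All systems in this proof are stationary, with $U=0$. Let $\cW_+$ be the convex set of smooth even $W\ge0$ that are supported in $\{|y|\le1/4\}$ and satisfy $\int W\le1/5$ and $\|W\|_{H^s}\le R$. These potentials are stable. In scheme (II) we subtract the mean of $W$, which does not change the law. Let $p_W$ be the Gibbs density of one rescaled copy with $V=0$.

\medskip\noindent
\emph{Step 1: variance bounds uniform in $N$.} For $W\in\cW_+$, the conditional density of $y_i$ on the whole torus is $e^{-F}/\int e^{-F}$, where $F=n^{-1}\sum_{j\ne i}W(\cdot-y_j)\ge0$. By Jensen's inequality, $\int e^{-F}\ge e^{-1/5}L^d$. So this density is at most $e^{1/5}L^{-d}$.

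Moving one other particle changes $e^{-F}$ by at most $2/(5n)$ in $L^1$. It therefore changes the conditional law by at most $2e^{1/5}/(5N)<1/(2N)$ in total variation. Hence \eqref{wu} holds for $p_W$.

Let $h$ be smooth and supported in $\{|y|\le1/4\}$, with $\int h=0$. Each $y_j$ is uniform by translation invariance. So \eqref{wu} gives, for every $z$ and every set $\cA$ of particles,
\begin{equation}\label{lin}
\E_{p_W}\Big(\sum_{j\in\cA}h(z-y_j)\Big)^2\lesssim NL^{-d}\|h\|_{L^2}^2=n\|h\|_{L^2}^2.
\end{equation}
For even $h$, put $H_h=n^{-1}\sum_{i<j}h(y_i-y_j)$. By \eqref{wu} and \eqref{lin},
\[
\Var_{p_W}H_h\lesssim\sum_iL^{-d}\int\E_{p_W}\Big(\frac1n\sum_{j\ne i}h(z-y_j)\Big)^2dz\lesssim L^d\|h\|_{L^2}^2.
\]
If also $W+h\in\cW_+$, the Kullback--Leibler divergence therefore satisfies
\begin{equation}\label{KL}
\operatorname{KL}\big(p_W^{\otimes M},p_{W+h}^{\otimes M}\big)=M\int_0^1(1-t)\Var_{p_{W+th}}(H_h)\,dt\lesssim\nu\|h\|_{L^2}^2.
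\end{equation}

\medskip\noindent
\emph{Step 2: the first term.} Fix $W_0\in\cW_+$ with $\|W_0\|_{H^s}\le R/2$ and $W_0>0$ on $\{|y|\le1/8\}$. Fix a smooth even $\psi\ne0$ of integral zero, supported in the unit ball. Let $K_1$ be a large constant multiple of $K$. Choose $m\asymp K_1^d$ points $z_j$ such that the $2m$ balls of radius $1/K_1$ around $\pm z_j$ are disjoint and lie in $\{|y|\le1/8\}$. For $\iota\in\{0,1\}^m$, set
\[
W_\iota=W_0+b_0K_1^{-s}\sum_{j=1}^m\iota_j\big(\psi(K_1(\cdot-z_j))+\psi(K_1(\cdot+z_j))\big).
\]
The perturbation has supremum norm and $H^s$ norm $O(b_0)$, the latter by interpolation between integer orders. So $W_\iota\in\cW_+$ for a small constant $b_0$.

By \eqref{KL}, hypotheses that differ in one coordinate have divergence $O(\nu K_1^{-2s-d})=O(1)$. Their squared distance has order $K_1^{-2s-d}$. Assouad's lemma \cite[Theorem 2.12]{Tsy} gives
\[
\mathcal R\gtrsim mK_1^{-2s-d}\asymp\nu^{-2s/(2s+d)}.
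\]
For the gradient, the squared distances are larger by a factor of order $K_1^2$. This gives the lower bound in Remark~\ref{rem:force}.

\medskip\noindent
\emph{Step 3: the second term.} Consider scheme (I). Let $\psi_0=\psi(16\,\cdot)$ and $h=\psi_0\star\psi_0$. Then $h$ is even, nonzero, of integral zero and supported in $\{|y|\le1/8\}$. Put $t=b_1\min\{1,\rho\}$ and $W_1=W_0-th$. For a small constant $b_1$ we have $W_1\in\cW_+$.

Let $\mathsf G$ be the law of the smooth Gaussian field on $\R^d/L\Z^d$ obtained by convolving white noise with $\sqrt{t/n}\,\psi_0$. Its covariance function is $th/n$. Consider the joint law of a field $G$ and a configuration $y$ proportional to
\[
\exp\Big(-\sum_iG(y_i)\Big)\,p_{W_0}(y)\,dy\,\mathsf G(dG).
\]
Integrating out $G$ produces the factor $\exp(\frac t{2n}\sum_{i,j}h(y_i-y_j))$, whose diagonal terms are constant. So the marginal density of $y$ is exactly $p_{W_1}$. On the other hand, given $G$, the configuration has the stationary law with interaction $W_0$ and confinement $V_G=G(\cdot/\ep)$.

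We check that $V_G$ is admissible with probability at least $1/2$. Given $y$, the field $G$ is Gaussian with covariance $th/n$ and mean $-tn^{-1}\sum_jh(\cdot-y_j)$. Apply \eqref{lin} under $p_{W_1}$ to the derivatives of $h$. It gives $\E|\partial^\alpha G(z)|^2\lesssim t/n$ for all $z$ and all multi-indices with $|\alpha|\le r$. Hence
\[
\E\|V_G\|_{H^r}^2\lesssim\frac t{n\ep^{2r}}=\frac t\rho\le b_1.
\]
For small $b_1$, the event $E=\{\|V_G\|_{H^r}\le R\}$ thus has probability at least $1/2$.

Let $\widehat W=\widehat W(y)$ be any estimator, with maximal risk $\mathcal R'$ under (A). The two descriptions of the law of $y$ give
\[
2\mathcal R'\ge\E\big[\|\widehat W-W_1\|_{L^2}^2\big]+\E\big[\mathbf 1_E\|\widehat W-W_0\|_{L^2}^2\big]\ge\frac14\|W_1-W_0\|_{L^2}^2\gtrsim\min\{1,\rho\}^2.
\]
This completes the proof. \qed

\end{document}
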